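# A short proof of unconditional well-posedness of periodic mKdV in $H^s$, $s\ge 1/2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Kwon and Oh that the modified KdV equation on the circle is unconditionally locally well-posed in $H^s$ for all $s\ge\frac12$. The proof uses one integration by parts in time, one trilinear multiplier bound that needs no case analysis, and Zygmund's $L^4$ argument. It also gives the Lipschitz dependence on the data obtained by Kwon and Oh.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, let $[f]=\frac1{2\pi}\int_{\mathbb T}f\,dx$, and fix $\kappa=\pm1$. We consider the modified KdV equation and its renormalized form:

$$\partial_tu=\partial_x^3u+\kappa\,u^2\partial_xu, \tag{1}$$

$$\partial_tu=\partial_x^3u+\kappa\,\big(u^2-[u^2]\big)\partial_xu. \tag{2}$$

A *solution* is a real-valued $u\in C([0,T];H^{1/2}(\mathbb T))$ that satisfies the equation in the sense of distributions, with $u^2\partial_xu=\frac13\partial_x(u^3)$.

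**Theorem** (Kwon–Oh [9]). *Let $s\ge\frac12$. The following hold for each of (1) and (2).*

**(a)** *There is $c=c(s)>0$ such that every real $u_0$ with $\|u_0\|_{H^s}\le\rho$ is the initial value of a solution $u\in C([0,T];H^s)$, where $T=c(1+\rho)^{-8}$.*

**(b)** *For any $T>0$, two solutions in $C([0,T];H^{1/2})$ with the same initial value coincide.*

**(c)** *The map $u_0\mapsto u$ in (a) is continuous from the ball $\|u_0\|_{H^s}\le\rho$ into $C([0,T];H^s)$. For (2) it is Lipschitz. For (1) it is Lipschitz on each subset of the ball on which $\|u_0\|_{L^2}$ is constant.*

### Previous results

Bourgain [2] introduced (2) and proved local well-posedness for $s\ge\frac12$, with uniqueness in a Fourier restriction space. Uniqueness in all of $C([0,T];H^s)$, called unconditional after Kato [6], is due to Kwon and Oh [9]. They use the differentiation by parts method of Babin, Ilyin and Titi [1]. At $s=\frac12$ they split the resulting quintic term according to five frequency conditions, differentiate by parts a second time, and prove further quintic and septic estimates. Their proof has ten multilinear lemmas in all.

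The best range of unconditional well-posedness that I know of is $s\ge\frac13$, due to Molinet, Pilod and Vento [11]. Their considerably longer proof combines modified energies, Bourgain-type estimates, refined Strichartz estimates and the Takaoka–Tsutsumi smoothing effect. Kishimoto [7] gives general uniqueness criteria, which rest on infinitely many normal form reductions.

Complete integrability extends the flow continuously to $L^2(\mathbb T)$ [5, 4], but this does not by itself give uniqueness of distributional solutions. Ouyang's recent uniqueness theorem [13] concerns the real line and a different notion of solution.

### What is new

The theorem is not new; the proof is. It treats all $s\ge\frac12$ together. There is no second normal form, no quintic or septic frequency sum, no dyadic decomposition and no Fourier restriction space. The existence of smooth solutions is not assumed. Two observations make this possible.

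1. The trilinear operator produced by one integration by parts gains a full derivative (Lemma 1). Its symbol is bounded by a product of three elementary factors, and this one bound controls both the boundary term and the remainder.

2. The remainder is then controlled by $\|u^3\|_{H^s}$, so the only difficulty at the endpoint is that $H^{1/2}$ is not an algebra. But this norm is needed only under a time integral, so it suffices to know that $u\in L^4_tL^\infty_x$. That follows from the same integration by parts, read in $H^{1/3}$, where there is room to spare.

Unlike [9], we use an auxiliary norm in the proof. It is finite for every solution, so the uniqueness is unconditional.

The individual tools have precedents. Integrating by parts, and treating low frequencies separately to gain smallness, come from [1, 9]. A frequency-restricted form of the case $r=s=\frac12$ of Lemma 1 appears in the proof of [9, Lemma 4.2]. The $L^4$ argument is Zygmund's [15]; see [2] for the Airy group. Showing that every solution lies in an auxiliary space is a classical strategy, as in [14]. Normal forms have been combined with space-time estimates for other equations in [3, 8, 10, 12].

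No result of these papers is used below. The only Sobolev space facts taken without proof are that $H^s(\mathbb T)$ is an algebra for $s>\frac12$ and the Sobolev embedding theorem.

## 2. Notation and standard estimates

Write $\hat f(k)=[fe^{-ikx}]$, $\langle k\rangle=1+|k|$ and $\|f\|_{H^r}=\|\langle k\rangle^r\hat f\|_{\ell^2}$. Throughout, $s\ge\frac12$ and $0<T\le1$. This restriction on $T$ is harmless in (b), by time translation. Implicit constants depend only on $s$. We abbreviate $L^p(0,T;Y)$ to $L^pY$ and $C([0,T];Y)$ to $CY$. Put

$$L=\partial_t-\partial_x^3,\qquad S(t)=e^{t\partial_x^3},\qquad IF(t)=\int_0^tS(t-t')F(t')\,dt'.$$

The group $S(t)$ is unitary on every $H^r$, so $I:L^1H^r\to CH^r$ has norm at most $1$. Suppose $u\in CH^{1/2}$ and $Lu\in L^1H^r$ for some $r$. Then each $\hat u(\cdot,k)$ is absolutely continuous, $(\partial_t+ik^3)\hat u=\widehat{Lu}$, and $u=S(t)u(0)+I(Lu)$.

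### Products

Equation (2) reads $Lu=N(u,u,u)$, where

$$N(f_1,f_2,f_3)=\frac\kappa3\,\partial_x\big(f_1f_2f_3-f_1[f_2f_3]-f_2[f_1f_3]-f_3[f_1f_2]\big).$$

We have

$$\|N(f_1,f_2,f_3)\|_{H^{-2/3}}\lesssim\prod_j\|f_j\|_{H^{1/2}}, \tag{3}$$

$$\|N(f_1,f_2,f_3)\|_{H^{s-1}}\lesssim\sum_j\|f_j\|_{H^s}\prod_{l\ne j}\big(\|f_l\|_{H^s}+\|f_l\|_{L^\infty}\big). \tag{4}$$

The terms containing a mean are bounded by Cauchy–Schwarz. So it suffices to estimate $f_1f_2f_3$ in $H^{1/3}$ and in $H^s$, respectively.

For (3), by symmetry consider frequencies with $|k_1|\ge|k_2|,|k_3|$. Then

$$\langle k_1+k_2+k_3\rangle^{1/3}\lesssim\langle k_1\rangle^{1/2}\langle k_2\rangle^{-1/12}\langle k_3\rangle^{-1/12}.$$

Now use Young's inequality and $\|\langle k\rangle^{-1/12}\hat f\|_{\ell^1}\lesssim\|f\|_{H^{1/2}}$. This also bounds the convolution sum with absolute values inside.

For $s>\frac12$, (4) follows from the algebra property. For $s=\frac12$, Parseval's identity gives

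$$\|f\|_{H^{1/2}}^2\approx\|f\|_{L^2}^2+\int_{\mathbb R}\|f(\cdot+y)-f\|_{L^2}^2\,\frac{dy}{y^2}.$$

Write the difference of $f_1f_2f_3$ as a telescoping sum of three terms, and bound the two undifferenced factors of each in $L^\infty$.

### The $L^4$ estimate

We have

$$\|S(t)f\|_{L^4L^\infty}\lesssim\|f\|_{H^{1/3}},\qquad \|IF\|_{L^4L^\infty}\lesssim\|F\|_{L^1H^{1/3}}. \tag{5}$$

Indeed, for a trigonometric polynomial $f$,

$$|S(t)f|^2=\sum_k|\hat f(k)|^2+\sum_{j\ne k}\hat f(j)\overline{\hat f(k)}\,e^{i(j-k)x-i(j^3-k^3)t}.$$

When $j-k\neq0$ is fixed, $j^3-k^3$ is a quadratic polynomial in $k$. So each exponential occurs at most twice in the last sum, and Parseval's identity on $\mathbb T^2$ gives $\|S(t)f\|_{L^4(\mathbb T^2)}\lesssim\|f\|_{L^2}$.

The first bound in (5) now follows by density from Sobolev's inequality $\|g\|_{L^\infty}\lesssim\|(1-\partial_x^2)^{1/6}g\|_{L^4}$, which holds because $\frac13>\frac14$. The second follows from the first by Minkowski's inequality.

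## 3. One integration by parts

For $k=k_1+k_2+k_3$, put $a_j=k-k_j$. Then

$$\Phi:=k^3-k_1^3-k_2^3-k_3^3=3a_1a_2a_3.$$

By the definition of $N$, the product $\hat f_1(k_1)\hat f_2(k_2)\hat f_3(k_3)$ enters $\widehat N(k)$ with coefficient

$$\frac{i\kappa k}3\big(1-\#\{j:a_j=0\}\big).$$

For $k\neq0$, at most two of the $a_j$ vanish. Two vanish exactly when $(k_1,k_2,k_3)$ is one of the three arrangements of $(k,k,-k)$. Hence

$$\widehat N(k)=\frac{i\kappa k}3\sum_{\substack{k_1+k_2+k_3=k\\ \Phi\ne0}}\hat f_1(k_1)\hat f_2(k_2)\hat f_3(k_3)+\widehat R(k), \tag{6}$$

where $\widehat R(k)$ is $-i\kappa k/3$ times the sum over those three arrangements. Since $|k|^{1/2}|\hat f(k)|\le\|f\|_{H^{1/2}}$,

$$\|R(f_1,f_2,f_3)\|_{H^s}\lesssim\prod_j\|f_j\|_{H^s}. \tag{7}$$

Define the symmetric trilinear operator $B(f_1,f_2,f_3)$ by

$$\widehat B(k)=\frac{\kappa k}{3}\sum_{\substack{k_1+k_2+k_3=k\\ \Phi\ne0}}\frac{\hat f_1(k_1)\hat f_2(k_2)\hat f_3(k_3)}{\Phi}.$$

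**Lemma 1.** *If $s\ge\frac12$ and $|r-s|\le1$, then*

$$\|B(f_1,f_2,f_3)\|_{H^r}\lesssim\|f_1\|_{H^{r-1}}\|f_2\|_{H^s}\|f_3\|_{H^s}.$$

*The same bound holds with absolute values inside the sum defining $B$.*

*Proof.* Let $M=\max(\langle k\rangle,\langle k_1\rangle,\langle k_2\rangle,\langle k_3\rangle)$ and $\theta=r-s$. Since $\langle k\rangle\le\langle k_1\rangle\langle k_2\rangle\langle k_3\rangle$, the symbol of $B$ with the Sobolev weights included is at most

$$\Big(\frac{\langle k\rangle}{\langle k_1\rangle\langle k_2\rangle\langle k_3\rangle}\Big)^{s}\frac{\langle k\rangle^{1+\theta}\langle k_1\rangle^{1-\theta}}{|a_1a_2a_3|}\le\Big(\frac{\langle k\rangle}{\langle k_1\rangle\langle k_2\rangle\langle k_3\rangle}\Big)^{1/2}\frac{M^2}{|a_1a_2a_3|}=:m.$$

It suffices to prove

$$\sup_k\sum_{\substack{k_1+k_2+k_3=k\\ \Phi\ne0}}m^2<\infty. \tag{8}$$

The lemma then follows by applying Cauchy–Schwarz for each $k$ and summing the squares over $k$.

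As $m$ is symmetric, we may assume $1\le|a_1|\le|a_2|\le|a_3|$. Let $n=\min(\langle k_2\rangle,\langle k_3\rangle)$. Then

$$\langle k\rangle\le\langle k_1\rangle+|a_1|,\qquad M\le n+2|a_2|,\qquad M\le3|a_3|.$$

The first inequality is the triangle inequality. The second holds because

$$(k,\ k_1,\ k_2,\ -k_3)=(k,\ k-a_1,\ k-a_2,\ k-a_1-a_2),$$

and any two of these numbers differ by at most $2|a_2|$. The third holds because each of $2k,2k_1,2k_2,2k_3$ has the form $\pm a_1\pm a_2\pm a_3$.

Using $\sqrt{1+x}\le1+x$ for $x\ge0$ in the first factor, we obtain

$$m=\frac{\langle k\rangle^{1/2}}{|a_1|\langle k_1\rangle^{1/2}}\cdot\frac{M}{|a_2|\langle k_2\rangle^{1/2}\langle k_3\rangle^{1/2}}\cdot\frac M{|a_3|}
\le\Big(\frac1{|a_1|}+\frac1{\langle k_1\rangle}\Big)\Big(\frac1{|a_2|}+\frac2n\Big)\cdot3.$$

For $j\ne k$ set $d(j)=|k-j|^{-1}+\langle j\rangle^{-1}$. We have shown that

$$m\le6\,d(k_1)\big(d(k_2)+d(k_3)\big).$$

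The $\ell^2$ norm of $d$ is bounded uniformly in $k$. For fixed $k$, either of the pairs $(k_1,k_2)$ and $(k_1,k_3)$ determines the triple. This proves (8). ∎

**Lemma 2.** *Let $u_1,u_2,u_3\in CH^{1/2}$ with $Lu_j\in L^1H^{-2/3}$. Then*

$$IN(u_1,u_2,u_3)=D+IQ, \tag{9}$$

*where*

$$\begin{aligned}
D(t)&=B(u_1,u_2,u_3)(t)-S(t)\big(B(u_1,u_2,u_3)(0)\big),\\
Q&=R(u_1,u_2,u_3)-B(Lu_1,u_2,u_3)-B(u_1,Lu_2,u_3)-B(u_1,u_2,Lu_3).
\end{aligned}$$

*Proof.* Fix $k=k_1+k_2+k_3$, and evaluate $\hat u_j$ and $\widehat{Lu_j}$ at frequency $k_j$. The product rule for absolutely continuous functions gives

$$(\partial_t+ik^3)(\hat u_1\hat u_2\hat u_3)=i\Phi\,\hat u_1\hat u_2\hat u_3+\widehat{Lu_1}\hat u_2\hat u_3+\hat u_1\widehat{Lu_2}\hat u_3+\hat u_1\hat u_2\widehat{Lu_3}.$$

Evaluate this at time $t'$, multiply by $\frac{\kappa k}{3\Phi}e^{-ik^3(t-t')}$, and integrate over $0\le t'\le t$. Then sum over the triples with sum $k$ and $\Phi\ne0$. Fubini's theorem applies by the absolute value forms of (3) and of Lemma 1 with $(s,r)=(\frac12,\frac13)$. By (6), the result is the $k$-th Fourier coefficient of the identity $D=IN-IQ$. ∎

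## 4. Proof of the theorem

Let $X^s_T$ be the Banach space of real-valued $u\in CH^s$ for which

$$\|u\|_{X^s_T}=\|u\|_{CH^s}+\|u\|_{L^4L^\infty}+\|Lu\|_{L^{4/3}H^{s-1}}$$

is finite. Steps 1–4 treat equation (2), and Step 5 passes to equation (1).

### Step 1. The basic estimates

There is $A=A(s)\ge1$ such that

$$\|S(t)u_0\|_{X^s_T}\le A\|u_0\|_{H^s},\qquad \|IN(u_1,u_2,u_3)\|_{X^s_T}\le AT^{1/4}\prod_j\|u_j\|_{X^s_T}. \tag{10}$$

The first bound follows from (5). For the second, normalize $\|u_j\|_{X^s_T}=1$, and write $N=N(u_1,u_2,u_3)$ and $w=IN$. Then

$$\|N\|_{L^2H^{s-1}}\lesssim1,\qquad \|D\|_{CH^{s+1}}\lesssim1,\qquad \|Q\|_{L^1H^s}\le T^{1/4}\|Q\|_{L^{4/3}H^s}\lesssim T^{1/4}.$$

Here we used (4) for $N$, Lemma 1 with $r=s+1$ for $D$, and (7) together with Lemma 1 with $r=s$ for $Q$.

By (9), $w=D+IQ$ belongs to $CH^s$. It is real-valued because $N$ is. Hölder's inequality, the embedding $H^{s+1}\subset L^\infty$ and (5) give

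$$\begin{aligned}
\|Lw\|_{L^{4/3}H^{s-1}}&\le T^{1/4}\|N\|_{L^2H^{s-1}}\lesssim T^{1/4},\\
\|w\|_{L^4L^\infty}&\lesssim T^{1/4}\|D\|_{CH^{s+1}}+\|Q\|_{L^1H^s}\lesssim T^{1/4}.
\end{aligned}$$

For the remaining norm, use $w=IN$ at frequencies $\langle k\rangle\le K$ and $w=D+IQ$ at the others:

$$\|w\|_{CH^s}\le K\|N\|_{L^1H^{s-1}}+K^{-1}\|D\|_{CH^{s+1}}+\|Q\|_{L^1H^s}\lesssim KT^{1/2}+K^{-1}+T^{1/4}.$$

The choice $K=T^{-1/4}$ completes the proof of (10).

### Step 2. Existence and Lipschitz dependence

Let $\|u_0\|_{H^s}\le\rho$ and $T=(24A^3)^{-4}(1+\rho)^{-8}$. The map $u\mapsto IN(u,u,u)$ vanishes at $0$. By (10) and trilinearity, its Lipschitz constant on the ball $\|u\|_{X^s_T}\le2A\rho$ is at most

$$3AT^{1/4}(2A\rho)^2\le\tfrac12.$$

Hence $u\mapsto S(t)u_0+IN(u,u,u)$ is a contraction of that ball into itself. Its fixed point solves (2) with $u(0)=u_0$. The fixed points for two such data $u_0,v_0$ satisfy

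$$\|u-v\|_{X^s_T}\le2A\|u_0-v_0\|_{H^s}.$$

This proves (a) and (c) for (2).

### Step 3. Every solution belongs to $X^{1/2}_T$

Let $u\in CH^{1/2}$ be any solution of (2). By (3), $Lu=N(u,u,u)\in CH^{-2/3}$. So Lemma 2 applies with $u_1=u_2=u_3=u$, and

$$u=S(t)u(0)+D+IQ.$$

Take $s=\frac12$ in Lemma 1. With $r=\frac32$ it gives $D\in CH^{3/2}$. With $r=\frac13$, and together with (7), it gives $Q\in CH^{1/3}$. Therefore $u\in L^4L^\infty$ by (5). Now (4) gives $Lu\in L^2H^{-1/2}$, so $u\in X^{1/2}_T$.

### Step 4. Uniqueness

Let $u,v\in CH^{1/2}$ solve (2) with $u(0)=v(0)$. By Step 3, their $X^{1/2}_T$ norms are at most some finite $E$. The same bound holds for the corresponding norms on every subinterval of $[0,T]$.

Since $u-v=IN(u,u,u)-IN(v,v,v)$, estimate (10) gives, for $0<\tau\le T$,

$$\|u-v\|_{X^{1/2}_\tau}\le3AE^2\tau^{1/4}\|u-v\|_{X^{1/2}_\tau}.$$

Choose $\tau$ with $3AE^2\tau^{1/4}<1$. Then $u=v$ on $[0,\tau]$. Finitely many repetitions, on intervals of length at most $\tau$, cover $[0,T]$. This proves (b) for (2).

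### Step 5. The original equation

For real-valued $u\in CH^s$ define

$$(Gu)(t,x)=u\big(t,x+\beta_u(t)\big),\qquad \beta_u(t)=\kappa\int_0^t[u(t')^2]\,dt'.$$

Translations preserve $[u^2]$, so $G$ is a bijection whose inverse is given by the opposite shift. We have $\beta_u\in C^1$ and $\widehat{Gu}(t,k)=e^{ik\beta_u(t)}\hat u(t,k)$. Differentiating this identity shows that $u$ solves (2) if and only if $Gu$ solves (1). This transfers (a) and (b) to (1).

The map $G$ is continuous. Indeed, if $u_n\to u$ in $CH^s$, then $\beta_{u_n}\to\beta_u$ uniformly. Translations are isometries of $H^s$, and they are strongly continuous, uniformly on the compact set $u([0,T])$. So $Gu_n\to Gu$, and the solution map of (1) is continuous.

For the last assertion of (c), it suffices to show that $[u^2]$ is constant in time for solutions of (2). Then $\beta_u(t)=\kappa t[u_0^2]$, so $G$ acts by the same isometry on all solutions whose data have a given $L^2$ norm.

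By Step 3, $u\in CH^{1/2}$ and $Lu\in L^2H^{-1/2}$. We may therefore integrate the identities $\partial_t|\hat u|^2=2\operatorname{Re}\big(\overline{\hat u}\,\widehat{Lu}\big)$ in time and sum over $k$. This gives

$$[u(t)^2]-[u(0)^2]=2\int_0^t[u\,N(u,u,u)]\,dt',$$

where the integrand is the pairing of $H^{1/2}$ with $H^{-1/2}$. Also $u(t')\in L^\infty$ for almost every $t'$.

For smooth $f$ we have $[f\,N(f,f,f)]=0$, since this is the mean of a derivative. For $f\in H^{1/2}\cap L^\infty$, the Fejér means $f_n$ converge to $f$ in $H^{1/2}$ and are bounded in $L^\infty$. By (3) and (4), $N(f_n,f_n,f_n)\to N(f,f,f)$ weakly in $H^{-1/2}$, so again $[f\,N(f,f,f)]=0$. Hence $[u^2]$ is constant, and the theorem is proved. ∎
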